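\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\At}{\tilde{A}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\Pt}{\tilde{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\St}{\tilde{\mathcal{S}}}
\newcommand{\Tt}{\tilde{\mathcal{T}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\lab}{\overline{\lambda}}
\DeclareMathOperator{\Span}{Span}

\begin{document}

\title[$M$-functions and local resolvents]{Analyticity of bordered resolvents for adjoint operator pairs: a short proof by local resolvents}
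\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Hinchcliffe, Marletta, Naboko and Wood proved that where the $M$-function of an adjoint pair is analytic, so is the resolvent, once it is bordered by projections onto finite-dimensional subspaces of certain spaces $\Sc$ and $\St$. We give a short proof. For data in these spaces, the inhomogeneous equation without boundary condition has an analytic solution near every point of the plane, and one application of Green's formula then yields the theorem. Their result on isolated singularities follows at once, without its hypothesis on the components of the resolvent set. Two examples concern the passage to the closures of $\Sc$ and $\St$ at non-isolated spectral points.
\end{abstract}

\maketitle
\noindent{\bf AMS Subject Classifications: 47A10, 47A11, 34B20}

\section{Introduction}\label{sec:1}

Consider the Dirichlet problem
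\begin{equation}\label{eq:ode}
 -x''+qx-\la x=u \quad\text{on } (0,\infty),\qquad x(0)=0,
\end{equation}
where $q$ is real and bounded and $u\in L^2(0,\infty)$ has bounded support. One can solve it in two steps. First ignore the boundary condition and take the solution $x_\la$ which vanishes to the right of the support of $u$. It is entire in $\la$. Then, for $\la$ outside the spectrum, subtract $x_\la(0)\psi_\la$, where $\psi_\la$ is the square integrable solution of the homogeneous equation with $\psi_\la(0)=1$. The Cauchy data of $\psi_\la$ are $1$ and $-M(\la)$, where $M$ is the Titchmarsh-Weyl function. So on a bounded interval the solution of \eqref{eq:ode} can be singular in $\la$ only where $M$ is.

The abstract counterpart of this fact is the main theorem of Brown, Hinchcliffe, Marletta, Naboko and Wood \cite[Theorem 3.5]{BHMNW}. To a restriction $A_B$ of the maximal operator of an adjoint pair they attach spaces $\Sc$, $\Tc$, $\St$ and $\Tt$, built from solutions of the homogeneous equations. They show that the resolvent of $A_B$, bordered by projections onto finite-dimensional subspaces of these spaces, is analytic wherever the $M$-function is. At an isolated spectral point they allow the projections onto the closures, provided that the resolvent set has finitely many components \cite[Theorem 3.6]{BHMNW}.

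Their proof rests on a form of Green's formula from \cite[(5.1)]{BMNW08}. The resolvent identity is used to bring a vector of $\Sc$ into a shape to which this formula applies, and a second reduction of the same kind, which is only indicated, is needed for $\St$. The isolated case uses in addition the equality of the closures of $\St$ and $\Tt$, the description of $A_B^*$ by boundary conditions, and an approximation which moves spectral parameters out of a contour. Brown, Marletta, Naboko and Wood returned to analytic continuation in \cite{BMNW17}, where the same form of Green's formula is a basic tool.

In this paper we show that the two steps used for \eqref{eq:ode} suffice in general. The point is to look at the maximal operator before looking at $A_B$: for data in any of the four spaces, the equation without boundary condition has an analytic solution near \emph{every} complex number (Lemma \ref{lem:local}). We insert two such solutions in Green's formula, and this proves the theorem for both arguments and all four spaces together. We need no resolvent identity, no identity between solution operators or values of the $M$-function at different points, no description of $A_B^*$ and no comparison of closures. Both theorems are proved in Section \ref{sec:3} from the definitions in Section \ref{sec:2}. The examples in Sections \ref{sec:4} and \ref{sec:5} play no part in the proofs.

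The ingredients are known, and what we add is their combination. Our Green's formula computation is that of \cite{BMNW08,BMNW17}, applied to vectors which depend on $\la$. For two solutions of the homogeneous equations it reduces to a calculation found in \cite{BMNW17}. Analytic solutions of the inhomogeneous equation are the local resolvents of local spectral theory, which goes back to Dunford. Finch \cite{Finch} studied them simultaneously for a closed operator and its adjoint, a situation without boundary terms.

For boundary triples of adjoint pairs we refer to Lyantze and Storozh \cite{LS}, and for their Weyl functions to Malamud and Mogilevskii \cite{MM} and Behrndt \cite{Be}. Much stronger conclusions are available for symmetric operators; see Langer and Textorius \cite{LT} and Behrndt and Rohleder \cite{BR}.

\section{Background on boundary triples and $M$-functions}\label{sec:2}

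The setting is that of \cite{BHMNW}. Inner products are linear in the first argument. Let $A$ and $\At$ be closed, densely defined operators in a Hilbert space $H$, with $A\subseteq\At^*$ and $\At\subseteq A^*$. The domains of the maximal operators $\At^*$ and $A^*$ carry their graph norms.

\begin{defn}
A \emph{boundary triple} for $A$, $\At$ consists of Hilbert spaces $\cH$, $\cK$ and bounded surjections
\[ (\Gamma_1,\Gamma_2):D(\At^*)\to\cH\times\cK,\qquad (\Gt_1,\Gt_2):D(A^*)\to\cK\times\cH, \]
with kernels $D(A)$ and $D(\At)$, which satisfy Green's formula
\begin{equation}\label{eq:green}
 (\At^*x,y)-(x,A^*y)=(\Gamma_1x,\Gt_2y)_\cH-(\Gamma_2x,\Gt_1y)_\cK
\end{equation}
for all $x\in D(\At^*)$ and $y\in D(A^*)$.
\end{defn}

Fix a boundary triple and an operator $B\in\cL(\cK,\cH)$, and put
\[ A_B=\At^*|_{\ker(\Gamma_1-B\Gamma_2)},\qquad \At_{B^*}=A^*|_{\ker(\Gt_1-B^*\Gt_2)},\qquad R(\la)=(A_B-\la)^{-1}. \]
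For $\la\in\rho(A_B)$, the map $\Gamma_1-B\Gamma_2$ is a bounded bijection of $\ker(\At^*-\la)$ onto $\cH$. It is injective because $A_B-\la$ is. It is surjective because it takes the same value at any $x\in D(\At^*)$ as at $x-R(\la)(\At^*-\la)x\in\ker(\At^*-\la)$. Its inverse is the solution operator $S_{\la,B}$ of \cite{BHMNW}. In the same way, the range of the solution operator of the adjoint problem at $\la\in\rho(\At_{B^*})$ is $\ker(A^*-\la)$.

\begin{defn}
For $\la\in\rho(A_B)$, the \emph{$M$-function} $M_B(\la)\in\cL(\cH,\cK)$ is given by
\begin{equation}\label{eq:M}
 M_B(\la)(\Gamma_1-B\Gamma_2)w=\Gamma_2w,\qquad w\in\ker(\At^*-\la).
\end{equation}
\end{defn}

A scalar or operator valued function on $\rho(A_B)$ is called \emph{analytic at} $\la_0\in\overline{\rho(A_B)}$ if some analytic function on a disc $U$ about $\la_0$ agrees with it on all of $U\cap\rho(A_B)$. Thus, as in \cite{BHMNW}, continuations from different sides have to coincide. Other conventions are covered by Remark \ref{rem:weak}.

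\section{Where is the bordered resolvent analytic?}\label{sec:3}

Fix $\mu_0\in\rho(A_B)$ and $\tilde\mu\in\rho(\At_{B^*})$. With the ranges of the solution operators written as kernels, the spaces of \cite{BHMNW} are
\begin{align*}
 \Sc&=\Span_{\delta\in\rho(A_B)}(A_B-\delta)^{-1}\ker(\At^*-\mu_0),\\
 \Tc&=\Span_{\mu\in\rho(A_B)}\ker(\At^*-\mu),\\
 \St&=\Span_{\delta\in\rho(\At_{B^*})}(\At_{B^*}-\delta)^{-1}\ker(A^*-\tilde\mu),\\
 \Tt&=\Span_{\mu\in\rho(\At_{B^*})}\ker(A^*-\mu),
\end{align*}
where only finite linear combinations are taken.

\begin{lem}\label{lem:local}
Let $u\in\Sc+\Tc$. Near any $\la_0\in\Cc$ there is an analytic $D(\At^*)$-valued function $x$ such that
\[ (\At^*-\la)x(\la)=u. \]
The same holds with $\St+\Tt$ and $A^*$ in place of $\Sc+\Tc$ and $\At^*$.
\end{lem}

\begin{proof}
If $\la_0\in\rho(A_B)$, take $x(\la)=R(\la)u$. Suppose that $\la_0\notin\rho(A_B)$. By linearity we need only treat vectors $h\in\ker(\At^*-\mu)$ and $k=R(\delta)h$, where $\mu$ and $\delta$ lie in $\rho(A_B)$ and so differ from $\la_0$. We have $(\At^*-\la)h=(\mu-\la)h$ and $(\At^*-\la)k=(\delta-\la)k+h$. Hence
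\begin{equation}\label{eq:rational}
 \frac{h}{\mu-\la}\qquad\text{and}\qquad \frac{1}{\delta-\la}\Big(k-\frac{h}{\mu-\la}\Big)
\end{equation}
are solutions for $h$ and $k$ respectively. We used only that $A_B\subseteq\At^*$, so the argument applies equally to $\At_{B^*}\subseteq A^*$.
\end{proof}

The following theorem contains \cite[Theorem 3.5]{BHMNW}, both for $\Sc$, $\St$ and for $\Tc$, $\Tt$.

\begin{thm}\label{thm:main}
Let $M_B$ be analytic at $\la_0\in\overline{\rho(A_B)}$. Then $(R(\la)u,v)$ is analytic at $\la_0$ for all $u\in\Sc+\Tc$ and $v\in\St+\Tt$. Consequently, so is $\Pt R(\la)P$ whenever $P$ and $\Pt$ are the orthogonal projections onto finite-dimensional subspaces of $\Sc+\Tc$ and $\St+\Tt$ respectively.
\end{thm}

\begin{proof}
Lemma \ref{lem:local}, at $\la_0$ and at $\overline{\la_0}$, gives $x=x(\la)$ analytic in $\la$ and $y=y(\lab)$ analytic in $\lab$ such that, for $\la$ near $\la_0$,
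\begin{equation}\label{eq:xy}
 (\At^*-\la)x=u,\qquad (A^*-\lab)y=v.
\end{equation}
Put $f=(\Gamma_1-B\Gamma_2)x$ and $g=(\Gt_1-B^*\Gt_2)y$. If also $\la\in\rho(A_B)$, then $w=x-R(\la)u$ lies in $\ker(\At^*-\la)$ and $(\Gamma_1-B\Gamma_2)w=f$. By \eqref{eq:M},
\[ \Gamma_2w=M_B(\la)f,\qquad \Gamma_1w=f+BM_B(\la)f. \]
Apply \eqref{eq:green} to $w$ and $y$. The left side is $(\la w,y)-(w,\lab y+v)=-(w,v)$, so
\begin{equation}\label{eq:main}
 (R(\la)u,v)=(x,v)+(f,\Gt_2y)_\cH-(M_B(\la)f,g)_\cK .
\end{equation}
In each inner product on the right, the first entry is analytic in $\la$ and the second is analytic in $\lab$ on a disc about $\la_0$. The right side is therefore the required continuation. For the last assertion, let $u$ and $v$ run through orthonormal bases of the ranges of $P$ and $\Pt$.
\end{proof}

We next obtain \cite[Theorem 3.6]{BHMNW}, with no assumption on the number of components of the resolvent set.

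\begin{thm}\label{thm:isolated}
Let $M_B$ be analytic at $\la_0$, and let $\rho(A_B)$ contain a punctured disc about $\la_0$. If $P$ and $\Pt$ are the orthogonal projections onto any closed subspaces of $\overline{\Sc+\Tc}$ and $\overline{\St+\Tt}$, for instance onto $\overline{\Sc}$ and $\overline{\St}$, then $\Pt R(\la)P$ is analytic at $\la_0$.
\end{thm}

\begin{proof}
Write the Laurent series $R(\la)=\sum_{n\in\mathbb{Z}}(\la-\la_0)^nC_n$, with $C_n\in\cL(H)$, and let $n<0$. By Theorem \ref{thm:main}, $(C_nu,v)=0$ for $u\in\Sc+\Tc$ and $v\in\St+\Tt$. Since $C_n$ is bounded, $\Pt C_nP=0$.
\end{proof}

\begin{rem}\label{rem:weak}
For the solutions chosen in Lemma \ref{lem:local}, each of $f$ and $g$ is either zero or a finite sum of fixed vectors with coefficients rational in $\la$, respectively $\lab$. Both theorems therefore require only that the scalar functions $(M_B(\la)f_0,g_0)_\cK$, for $f_0\in\cH$ and $g_0\in\cK$, be analytic at $\la_0$. Formula \eqref{eq:main} also applies to each branch separately. A continuation of $M_B$ from part of $U\cap\rho(A_B)$ gives a continuation of $(R(\la)u,v)$ from the same part, and continuations of $M_B$ which coincide near $\la_0$ give the same result.
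\end{rem}

\section{A first-order example with entire $M$-function}\label{sec:4}

The discs on which the functions \eqref{eq:rational} are analytic shrink as $\mu$ or $\delta$ approaches $\la_0$. We show that Theorem \ref{thm:main} can indeed fail for the projections onto the closures. The operator $i\,d/dt$ on a half line is proposed for this purpose in \cite[Section 4]{BHMNW}. The triple used there has $\cK=\{0\}$, however, which forces $\St=\Tt=\{0\}$, so that the bordered resolvent vanishes. We keep the operator and add a second boundary functional.

Let $H=L^2(0,\infty)$, $a_n=e^{-n^2}$ and $s=\sum_{n\ge1}a_n\chi_{(0,n)}$. Let $\At=i\,d/dt$ on $H^1_0(0,\infty)$, so that $\At^*=i\,d/dt$ on $H^1(0,\infty)$. Put
\[ \Gamma_1x=x(0),\qquad \Gamma_2x=\sum_{n\ge1}a_nx(n),\qquad A=\At^*|_{\ker\Gamma_1\cap\ker\Gamma_2}. \]
Then $A$ is closed, and it is densely defined because its domain contains the test functions supported away from the integers. For $x,y_0\in H^1(0,\infty)$, $c\in\Cc$ and $y=y_0+cs$, integration by parts gives
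\[ (ix',y)-(x,iy_0')=\Gamma_1x\;\overline{iy(0)}-\Gamma_2x\;\overline{ic}. \]
So $y\in D(A^*)$ and $A^*y=iy_0'$. These $y$ exhaust $D(A^*)$, since the codimension of $D(\At)$ in $D(A^*)$ equals that of $D(A)$ in $D(\At^*)$, which is two. Setting $\Gt_1y=ic$ and $\Gt_2y=iy(0)$, we obtain a boundary triple with $\cH=\cK=\Cc$.

Take $B=0$. Then $A_0$ and $\At_0$ are $i\,d/dt$ on $H^1_0(0,\infty)$ and on $H^1(0,\infty)$. Their resolvent sets are the open lower and upper half planes respectively. For $\Im\la<0$, the spaces $\ker(\At^*-\la)$ and $\ker(A^*-\lab)$ are spanned by
\[ u_\la(t)=e^{-i\la t}\qquad\text{and}\qquad v_\la(t)=\sum_{n>t}a_ne^{i\lab(n-t)}. \]
Hence $M_0(\la)=\sum_{n\ge1}a_ne^{-i\la n}$, which extends to an entire function.

\begin{prop}
In this example $\Sc$, $\Tc$, $\St$ and $\Tt$ are dense in $H$. The resolvent bordered by the projections onto their closures is thus $R(\la)$ itself, and is analytic at no real point.
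\end{prop}

\begin{proof}
The space $\Tc$ is dense by the uniqueness theorem for the Laplace transform. Let $h\perp\Tt$. For $\Im\la<0$ we have
\[ 0=(h,v_\la)=\int_0^\infty e^{-i\la r}F(r)\,dr,\qquad F(r)=\sum_{n>r}a_nh(n-r). \]
Since $F\in L^2(0,\infty)$, it vanishes almost everywhere. So for almost every $t\in(0,1)$ the sequence $(h(j+t))_{j\ge0}$ is square summable and
\[ 0=e^{m^2}F(m-t)=\sum_{j\ge0}e^{-j^2}h(j+t)\,e^{-2mj},\qquad m=1,2,\dots \]
The zeros of the entire function $\sum_je^{-j^2}h(j+t)z^j$ then accumulate at $0$, and its coefficients vanish. Thus $h=0$, and $\Tt$ is dense.

For $\Im\delta<0$ we have $u_\delta-u_{\mu_0}\in D(A_0)$ and $(A_0-\delta)(u_\delta-u_{\mu_0})=(\delta-\mu_0)u_{\mu_0}$. So $\Sc$ contains all differences $u_\la-u_\delta$, and likewise $\St$ contains all $v_\la-v_\delta$. Both $u_\delta$ and $v_\delta$ tend to zero in $H$ as $\Im\delta\to-\infty$, so $\Sc$ and $\St$ are dense too. Finally, $\|R(\la)\|\ge1/|\Im\la|$, because the real line lies in $\sigma(A_0)$.
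\end{proof}

\section{The Hain-L\"ust example revisited}\label{sec:5}

For the block operator of \cite[Section 5]{BHMNW}, the closures may be used even at certain non-isolated spectral points. The authors leave open which feature of the example accounts for this. Formula \eqref{eq:main} supplies one: the equations \eqref{eq:xy} can be solved on a fixed disc, with solutions that depend boundedly on $u$ and $v$.

Let $q,b,c\in L^\infty(0,1)$ and $H=L^2(0,1)\oplus L^2(0,1)$, and let
\[ \At^*=\begin{pmatrix}-\frac{d^2}{dt^2}+q&b\\ b&c\end{pmatrix},\qquad D(\At^*)=H^2(0,1)\times L^2(0,1). \]
The operator $A^*$ has the same domain and the conjugate coefficients. For $x=(x_1,x_2)$ the boundary operators are
\[ \Gamma_1x=\Gt_1x=(-x_1'(1),x_1'(0)),\qquad \Gamma_2x=\Gt_2x=(x_1(1),x_1(0)). \]
Put $\Wc=\{t:b(t)\ne0\}$ and $E=L^2(0,1)\oplus L^2(\Wc)\subseteq H$. We recover the implication from $M_B$ to the resolvent in \cite[Corollary 5.4]{BHMNW}.

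\begin{prop}
Let $M_B$ be analytic at a point $\la_0\in\overline{\rho(A_B)}$ outside the essential range of $c|_\Wc$. If $P$ and $\Pt$ are the orthogonal projections onto $\overline{\Sc}$ and $\overline{\St}$, then $\Pt R(\la)P$ is analytic at $\la_0$.
\end{prop}

\begin{proof}
For $\la$ near $\la_0$, let $r_\la=(c-\la)^{-1}$ on $\Wc$ and $r_\la=0$ elsewhere. This is an analytic $L^\infty$-valued function of $\la$. Given $u=(u_1,u_2)\in E$, solve the initial value problem
\[ -x_1''+(q-\la-b^2r_\la)x_1=u_1-br_\la u_2,\qquad x_1(0)=x_1'(0)=0, \]
and put $x_2=r_\la(u_2-bx_1)$. Then $(\At^*-\la)x=u$, and $u\mapsto x$ is a bounded operator from $E$ to $D(\At^*)$ which is analytic in $\la$. Construct $y$ from $v\in E$ in the same way. The derivation of \eqref{eq:main} used only \eqref{eq:xy}, and its right side is now a bounded sesquilinear form on $E\times E$, analytic on a disc about $\la_0$. Hence the compression of $R(\la)$ to $E$ is analytic at $\la_0$.

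It remains to check that $\Sc,\St\subseteq E$. If $\delta\in\rho(A_B)$ and $(\At^*-\delta)x\in E$, then $(c-\delta)x_2=0$ off $\Wc$. So $(0,(1-\chi_\Wc)x_2)\in\ker(A_B-\delta)=\{0\}$, that is, $x\in E$. This gives first $\ker(\At^*-\mu_0)\subseteq E$ and then $\Sc\subseteq E$. The same argument applies to $\St$.
\end{proof}

\end{document}
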